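# Small-time global exact Lagrangian controllability of the one-dimensional compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional viscous barotropic gas driven by a force supported in an arbitrary nonempty open set. From any $H^1$ initial state without vacuum, and in any time $T>0$, the flow map can be made exactly equal to any prescribed increasing $H^2$ diffeomorphism on any compact set away from the walls. On the circle the equality holds everywhere. No smallness is assumed. The class of targets is optimal, and the walls cannot be included.

## 1. Introduction

Consider
$$
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+p(\rho)_x=u_{xx}+f,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0), \tag{1}
$$
either on $(0,L)$ with $u(t,0)=u(t,L)=0$, or on $\mathbb T=\mathbb R/L\mathbb Z$. The control $f$ is supported in a nonempty open set $\omega$. Throughout, we assume
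$$
p\in C^2(0,\infty),\qquad \sup_{0<\rho\le1}\big(|p(\rho)|+\rho|p'(\rho)|\big)<\infty. \tag{2}
$$
This includes every law $p=C\rho^\gamma$ with $\gamma>0$. Monotonicity of $p$ is not needed.

A *strong solution* is a solution with
$$
0<\rho\in C([0,T];H^1)\cap C^1([0,T];L^2),\qquad u\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
$$
Its flow map $\varphi$ is defined by $\varphi_t=u(t,\varphi)$ and $\varphi(0,x)=x$.

### Previous results

To my knowledge, the best result on Lagrangian controllability of (1) is due to Koike, Sueur and Vergara-Hermosilla [9]. They take $L=\pi$, $\omega\subset(1,\pi)$, $(\rho_0,u_0)=(1,0)$, and $p$ smooth near $1$ with $p'(1)>0$. Given $T>0$ and $0<\alpha_1<\dots<\alpha_d<1$, they find a smooth force with $\varphi(T,\alpha_i)=\beta_i$, provided each $\beta_i$ is *sufficiently close* to $\alpha_i$. They leave open both nonconstant initial data and global controllability.

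For other equations, Horsin proved a local exact result for viscous Burgers [7] and a global result for intervals moved by solutions of the heat equation [6]. Gagnon [4] treated the Korteweg–de Vries equation. For incompressible fluids, global *approximate* Lagrangian controllability is known [5, 12].

The Eulerian exact controllability theorems for (1) in [2, 3] are local, and they require enough time for the reference flow to cross the domain. See [14] for a recent account of that theory.

### New results

**Theorem 1.** Let $T>0$ and let $\omega\subset(0,L)$ be nonempty and open. Let $\rho_0\in H^1(0,L)$ with $\min\rho_0>0$, and let $u_0\in H^1_0(0,L)$. Let $\psi\in H^2(0,L)$ satisfy $\psi(0)=0$, $\psi(L)=L$ and $\min\psi'>0$, and let $K\subset(0,L)$ be compact.

Then there is $f\in L^2((0,T)\times(0,L))$, supported in $[0,T]\times\omega$, for which (1) has a unique strong solution on $[0,T]$, and
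$$
\varphi(T,x)=\psi(x)\qquad\text{for every }x\in K.
$$
If $p,\rho_0,u_0,\psi$ are $C^\infty$, then $f$ can be taken $C^\infty$.

**Theorem 2.** Let $T>0$, let $\omega\subset\mathbb T$ be nonempty and open, and let $\rho_0,u_0\in H^1(\mathbb T)$ with $\rho_0>0$. Let $\psi\in H^2_{\rm loc}(\mathbb R)$ satisfy $\psi'>0$ and $\psi(x+L)=\psi(x)+L$. Then the conclusions of Theorem 1 hold on $\mathbb T$, and the lifted flow satisfies $\varphi(T,\cdot)=\psi$ on all of $\mathbb R$.

Every strong solution satisfies
$$
\varphi_x(T,x)=\rho_0(x)/\rho(T,\varphi(T,x)), \tag{3}
$$
so $\varphi(T,\cdot)$ is always $H^2$ with positive derivative. Thus Theorem 2 describes all reachable flow maps, and Theorem 1 describes all their restrictions to $K$.

**Corollary 3.** Let $T,\omega,\rho_0,u_0$ be as above.

1. For any $0<\alpha_1<\dots<\alpha_d<L$ and $0<\beta_1<\dots<\beta_d<L$, some control gives $\varphi(T,\alpha_i)=\beta_i$ for all $i$.
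2. Let $\rho_1\in H^1$ satisfy $\min\rho_1>0$ and $\int\rho_1=\int\rho_0$. On $\mathbb T$, some control gives $\rho(T)=\rho_1$. On $(0,L)$, some control gives $\rho(T)=\rho_1$ on any prescribed compact subset.

*Proof.* For part 1, take a smooth diffeomorphism with $\psi(\alpha_i)=\beta_i$. For part 2, define $\psi$ by $\int_0^{\psi(x)}\rho_1=\int_0^x\rho_0$ and use (3). ∎

Part 1 settles both questions left open in [9] for Lagrangian control of (1). The theorems go further, since they prescribe the whole map rather than finitely many values. Proposition 11 shows that $K$ cannot be replaced by $[0,L]$.

As in [9], the final velocity is not prescribed. Unlike those of [9], our controls are large and drive the gas close to vacuum, which is why (2) is assumed.

### Method

We first construct the flow between a wall and the control region, in three steps.

1. **Evacuation.** A fast wave of viscous tension pulls all but an arbitrarily small mass into the control region.
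2. **Holding.** The remaining gas has so little inertia that its stress follows a prescribed function of time.
3. **Injection.** The gas is sent back by a fast, nearly homothetic contraction. To hit the target exactly, we prescribe the stress at the initial time of this step and the positions at its final time.

We then interpolate across the control region and read off the force from the equation.

The evacuation step is motivated by the loss of mass in logarithmic diffusion, studied by Rodríguez and Vázquez [13]. The time-integrated stress goes back to Kazhikhov and Shelukhin [8]. The parabolic equation for the stress, or effective viscous flux, is used for example in [11]. Passing through a large auxiliary trajectory is in the spirit of Coron's return method [1].

Below, "the smooth case" means that $p$ and all initial and target data are $C^\infty$. Cutoff functions are smooth and take values in $[0,1]$.

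## 2. Mass coordinates

For a compact rectangle $Q=I\times J$, set
$$
W(Q)=H^1(I;L^2(J))\cap L^2(I;H^2(J)).
$$
This space embeds in $C(I;H^1(J))$ and in the parabolic Hölder space $C^{1/4,1/2}(Q)$. Hence it embeds compactly in $C(Q)$.

A *motion* is a function $X(t,y)$ such that $X$ and $X_t$ are locally in $W$ and $X_y>0$. For a motion, $X_y$ is continuous, and we define
$$
E[X]=X_{tt}-\Big(\frac{X_{ty}}{X_y}-p(1/X_y)\Big)_y\in L^2_{\rm loc}.
$$

Let $M=\int_0^L\rho_0$, let $X_0$ be the inverse of $x\mapsto\int_0^x\rho_0$, and put
$$
U_0=u_0\circ X_0,\qquad \Psi=\psi\circ X_0.
$$
Suppose $X$ is a motion on $[0,T]\times[0,M]$ with $X(t,0)=0$, $X(t,M)=L$ and $(X,X_t)|_{t=0}=(X_0,U_0)$. By the chain rule,
$$
\rho(t,X)=1/X_y,\qquad u(t,X)=X_t,\qquad f(t,X)=E[X]/X_y \tag{4}
$$
define a strong solution of (1), with $f\in L^2$ and $\varphi(t,X_0(y))=X(t,y)$. On the circle, the boundary conditions are replaced by $X(t,y+M)=X(t,y)+L$.

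**Uniqueness.** For two strong solutions with the same data and force, $r=\rho_1-\rho_2$ and $w=u_1-u_2$ satisfy
$$
r_t+(ru_1)_x+(\rho_2w)_x=0,
$$
$$
\rho_1(w_t+u_1w_x)-w_{xx}=-\rho_1wu_{2,x}-r(u_{2,t}+u_2u_{2,x})-\big(p(\rho_1)-p(\rho_2)\big)_x.
$$
Test these equations with $r$ and $w$, and use $H^1\subset L^\infty$. This gives $\frac d{dt}\int(r^2+\rho_1w^2)\le g(t)\int(r^2+\rho_1w^2)$ with $g\in L^1(0,T)$. Hence $r=w=0$.

**Reduction to $u_0\in H^2$.** With $f=0$, the velocity $U=X_t$ must solve
$$
U_t-(U_y/X_0')_y=\big((1/v-1/X_0')U_y-p(1/v)\big)_y,\qquad v=X_0'+\int_0^tU_y.
$$
The operator on the left has maximal $L^2$ regularity, $H^1$ is an algebra, and $\|\int_0^tU_y\|_{H^1}\le\sqrt t\,\|U\|_W$. The usual contraction argument therefore gives a strong solution for a short time.

Choose a time $t_0<T$ at which $u(t_0)\in H^2$. Restart there, with target $\psi\circ\varphi(t_0,\cdot)^{-1}$ and compact set $\varphi(t_0,K)$. In the smooth case this step is omitted. From now on, $X_0,U_0,\Psi\in H^2$.

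## 3. The stress system

Put
$$
P(\ell)=p(e^{-\ell}),\qquad N(\ell,\sigma)=-\big(\sigma+P(\ell)\big)\big(\sigma+P(\ell)+P'(\ell)\big).
$$
By (2),
$$
\mathsf A(r):=\sup_{\ell\ge r}\big(|P(\ell)|+|P'(\ell)|\big)<\infty\qquad\text{for every }r\in\mathbb R.
$$
On $Q=I\times[0,m]$, where $I$ has left endpoint $t_0$, consider
$$
\ell_t=\sigma+P(\ell),\qquad \sigma_t=e^{-\ell}(\sigma_{yy}+h)+N(\ell,\sigma),\qquad \sigma_y(t,0)=0. \tag{5}
$$
Solutions are understood in the class $\sigma\in W(Q)$, $\ell\in C^1(I;H^1)$.

To a solution we associate $v=e^\ell$ and $X(t,y)=\int_0^yv(t,y')\,dy'$. Differentiating $v_t=v(\sigma+P(\ell))$ in time gives
$$
v_{tt}=\sigma_{yy}+h. \tag{6}
$$
Thus $X$ is a motion, its stress $X_{ty}/X_y-p(1/X_y)$ equals $\sigma$, and
$$
X(t,0)=0,\qquad E[X](t,y)=\int_0^yh(t,y')\,dy'. \tag{7}
$$

**Lemma 4 (comparison).** Let $v>0$ with $v,1/v,v_t\in L^\infty(Q)$. Let $z\in W(Q)$ satisfy $vz_t-z_{yy}\le0$ a.e. on $\{z>0\}$. Suppose that $z\le0$ at $t=t_0$ and at $y=m$. Suppose also that either $z(\cdot,0)\le0$ or $z_y(\cdot,0)=0$. Then $z\le0$.

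*Proof.* Testing with $z_+$ gives $\frac d{dt}\int vz_+^2\le\int v_tz_+^2$. Apply Gronwall's lemma. ∎

Let $\sigma_-\le\sigma_+$ belong to $W(Q)$, with $\partial_y\sigma_\pm(t,0)=0$, and set
$$
\mathcal C=\{s\in C(Q):\sigma_-\le s\le\sigma_+\}.
$$
A *rule* is a continuous map $\mathcal L:\mathcal C\to C(Q)$ with bounded range such that:

- $\ell=\mathcal L(s)$ solves $\ell_t=s+P(\ell)$;
- $\mathcal L(s)\in C^1(I;H^1)$ whenever $s\in W(Q)\cap\mathcal C$.

Solving this ODE from a fixed $H^1$ datum at $t_0$ defines a rule, provided the solutions are uniformly bounded. This follows from Gronwall's lemma, applied to differences and to difference quotients in $y$. We call it the *forward rule*.

**Lemma 5 (existence between barriers).** Let $\mathcal L$ be a rule and $h\in C(Q)$. Let $\sigma^{\rm in}\in H^1(0,m)$ and $\Sigma\in C^1(I)$ satisfy $\Sigma(t_0)=\sigma^{\rm in}(m)$. Suppose that $\sigma^{\rm in}$ lies between $\sigma_\pm(t_0,\cdot)$, that $\Sigma$ lies between $\sigma_\pm(\cdot,m)$, and that
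$$
\pm\Big[\partial_t\sigma_\pm-e^{-\ell}(\partial_y^2\sigma_\pm+h)-N(\ell,\sigma_\pm)\Big]\ge0\qquad\text{for all }\ell\in\mathcal L(\mathcal C). \tag{8}
$$
Then (5) has a solution with $\sigma\in\mathcal C$, $\ell=\mathcal L(\sigma)$, $\sigma(t_0)=\sigma^{\rm in}$ and $\sigma(\cdot,m)=\Sigma$.

*Proof.* For $s\in C(Q)$, put $\hat s=\max(\sigma_-,\min(s,\sigma_+))$ and $\ell=\mathcal L(\hat s)$. Solve the linear problem
$$
e^\ell\sigma_t-\sigma_{yy}=h+e^\ell N(\ell,\hat s),\qquad \sigma_y(\cdot,0)=0,\quad\sigma(\cdot,m)=\Sigma,\quad\sigma(t_0)=\sigma^{\rm in}.
$$
Testing with $(\sigma-\Sigma)_t$ gives a $W$ estimate that uses only upper and lower bounds on $e^\ell$. By the method of continuity there is a unique solution in $W$, bounded independently of $s$.

The same estimate applied to differences shows that $s\mapsto\sigma$ is continuous. Its range is relatively compact in $C(Q)$, so Schauder's theorem gives a fixed point.

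On $\{\sigma>\sigma_+\}$ we have $\hat\sigma=\sigma_+$. By (8), Lemma 4 applies to $\sigma-\sigma_+$, and likewise to $\sigma_--\sigma$. Hence $\hat\sigma=\sigma$. ∎

**Interior smoothness.** Suppose that $P$ and $h$ are smooth and that $\sigma^{\rm in}$ is smooth on $(0,m)$. Suppose also that $\mathcal L$ preserves local parabolic Hölder regularity of every order on $I\times(0,m)$. Then the solution is $C^\infty$ on $I\times(0,m)$, including the endpoints of $I$.

Indeed, $\sigma\in C^{1/4,1/2}$, and each application of local Schauder regularity up to the initial time [10, Chapters III–IV] gains two parabolic derivatives. The forward rule has the required property when its datum is smooth on $(0,m)$, as one sees by differentiating the ODE.

## 4. The flow between a wall and the control region

In this section $M>0$ is arbitrary, and $X_0,U_0,\Psi\in H^2(0,M)$ are any functions vanishing at $0$ with $\min X_0'>0$ and $\min\Psi'>0$.

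**Proposition 6.** Let $\vartheta\in(0,1)$, $\delta\in(0,M)$, and $\Psi(\delta)<a<\min(X_0(M),\Psi(M))$. There are a continuous function $m:[0,T]\to(0,M)$ and a motion $X$ on a relative neighbourhood of
$$
D=\{(t,y):0\le t\le T,\ 0\le y\le m(t)\}
$$
with the following properties.

1. $E[X]=0$, $X(t,0)=0$ and $X(t,m(t))=a$.
2. $(X,X_t)|_{t=0}=(X_0,U_0)$. Moreover $m(T)>\delta$, and $X(T,y)=\Psi(y)$ for $y\ge\delta$.
3. At points of $D$ with $y\ge\delta$, we have $X_y\ge\vartheta X_0'$ if $t\le T/2$, and $X_y\ge\vartheta\Psi'$ if $t\ge T/2$.

In the smooth case, $X$ is smooth for $y>0$.

Fix $a<a_1<a_2<X_0(M)$. We build three solutions of (5). Only their parts near $\{X\le a\}$ will be kept.

### 4.1. Evacuation

Set $\ell^0=\log X_0'$ and $\sigma^0=U_0'/X_0'-P(\ell^0)$. These initial data for (5) correspond to $(X,X_t)=(X_0,U_0)$.

**Lemma 7.** There are $t_1\in(0,T/2)$, $B_1>0$ and $\ell_*\in\mathbb R$ with the following property. For every $\varepsilon>0$ there are a smooth $h$ and a solution of (5) on $[0,t_1]\times[0,M]$, with data $(\ell^0,\sigma^0)$, such that:

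- $E[X]=0$ where $X<a_1$, and $h=0$ for $t\ge t_1/2$;
- $X_y\ge\vartheta X_0'$ and $X(t,M)\ge a_1$;
- $|\sigma(t_1)|\le B_1$ and $\ell(t_1)\ge\ell_*$;
- $X(t_1,m_1)=a_1$ for some $m_1\in(0,\varepsilon]$.

The important point is that $t_1,B_1,\ell_*$ do not depend on $\varepsilon$.

*Proof.* **Step 1: bounds independent of the force.** Put
$$
\ell_*=\min\ell^0-1,\qquad A=\mathsf A(\ell_*),\qquad B=\|\sigma^0\|_\infty+A+1.
$$
Choose $t_1\in(0,T/2)$ with $B^2t_1<1$ and $e^{-Bt_1}\ge\max(\vartheta,a_1/a_2)$.

Let $h\ge0$ be any smooth function vanishing for $t\ge t_1/2$. Define $r>0$ by
$$
r'=-r^2+e^{-\ell_*}\max_yh(t,y),\qquad r(0)=1,
$$
and take
$$
\sigma_-=-\|\sigma^0\|_\infty-B^2t,\qquad \sigma_+=B+r(t),\qquad \Sigma=\sigma^0(M).
$$
For $s\in\mathcal C$, the solution of $\ell_t=s+P(\ell)$ with $\ell(0)=\ell^0$ satisfies $-B\le\ell_t\le\sigma_++A$ as long as $\ell\ge\ell_*$. Since $Bt_1<1$, it never reaches $\ell_*$. So the forward rule is well defined.

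For $\ell\ge\ell_*$ we have $N(\ell,\sigma_-)\ge-B^2$ and $N(\ell,\sigma_+)\le-r^2$. Thus (8) holds, and Lemma 5 gives a solution.

Since $r'=-r^2$ on $[t_1/2,t_1]$, we have $r(t_1)\le2/t_1$. Hence $|\sigma(t_1)|\le B_1:=B+2/t_1$. From $\ell_t\ge-B$ we get $X_y\ge\vartheta X_0'$, and also
$$
X(t',y)\ge a_2\quad\Longrightarrow\quad X(t,y)\ge a_1\ \text{ for all }t\in[t',t_1]. \tag{9}
$$
In particular, $X\ge a_1$ for $y\ge y_0:=X_0^{-1}(a_2)$.

Let $S=\int_0^t\sigma$ and $\kappa=\exp(\|\ell^0\|_\infty+1)$. Integrating in time the first equation of (5), and (6), we obtain
$$
S>-1,\qquad \kappa^{-1}e^S\le v\le\kappa e^S,\qquad vS_t-S_{yy}=U_0'-vP(\ell)+\int_0^th. \tag{10}
$$

**Step 2: a travelling subsolution.** We may assume $\varepsilon<y_0$. Choose $0<\eta<\min(\varepsilon,1)$ so small that, with $V=1/(2\kappa\eta)$,
$$
(\kappa A+\|U_0'\|_\infty)\eta^2\le\tfrac12,\qquad t_*:=\frac{M+1-\varepsilon}{V}<\frac{t_1}2.
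$$
Then choose $\eta_0\in(0,\eta/2)$ with
$$
\frac{\eta}{e\kappa}\log\frac{\eta}{2\eta_0}\ge a_2. \tag{11}
$$
Let $\Theta$ be smooth and nonincreasing on $\mathbb R$, with $\Theta(\xi)=\log(\eta/\xi)$ for $\xi\ge\eta_0$. Fix $y_1\in(y_0,M)$ and a cutoff $\chi$ with $\chi=1$ on $[0,y_1]$ and $\chi(M)=0$. On $Q_*=[0,t_*]\times[0,M]$, set
$$
\xi(t,y)=M+1-Vt-y,\qquad \underline S=\chi(y)\Theta(\xi)-1,
$$
$$
G=\kappa e^{\underline S}(\underline S_t+A)-\underline S_{yy}+\|U_0'\|_\infty.
$$
These functions do not depend on $h$, and $\underline S_t\ge0$.

Where $y\le y_1$ and $\eta_0\le\xi\le\eta$, we have $e^{\underline S}\le\eta/\xi$, $\underline S_t=V/\xi$ and $\underline S_{yy}=\xi^{-2}$. There,
$$
G\le\xi^{-2}\big(\kappa\eta V+\kappa A\eta\xi+\|U_0'\|_\infty\xi^2-1\big)\le0.
$$
The rest of $Q_*\cap\{\xi\le\eta\}$ lies in the compact set
$$
Z=Q_*\cap\big(\{\xi\le\eta_0\}\cup\{\xi\le\eta,\ y\ge y_1\}\big).
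$$
Since $\xi(0,y)\ge1>\eta$, the set $Z$ is contained in the relatively open set
$$
O=\big\{(t,y)\in(0,t_1/2)\times[0,M]:\ y>y_0\ \text{ or }\ \xi(\min(t,t_*),y)<2\eta_0\big\}.
$$
Take a smooth $\zeta\ge0$, compactly supported in $O$ and positive on $Z$. Then $\int_0^t\zeta$ has a positive minimum on $Z$. Let $h$ be a sufficiently large multiple of $\zeta$, so that
$$
G\le\int_0^th\qquad\text{on }Q_*\cap\{\xi\le\eta\}. \tag{12}
$$

Take the solution from Step 1 for this $h$, and put $z=\underline S-S$. We have $z<0$ wherever $\xi\ge\eta$, in particular at $t=0$ and at $y=0$. Also $z<0$ at $y=M$. On $\{z>0\}$ we have $\xi<\eta$ and $v\le\kappa e^{\underline S}$, so (10) and (12) give
$$
vz_t-z_{yy}\le G-\int_0^th\le0.
$$
By Lemma 4, $S\ge\underline S$ on $Q_*$.

**Step 3: location of the force.** Suppose that $t\le t_*$, $y\le y_0$ and $\xi(t,y)\le2\eta_0$. Since $\xi(t,0)\ge\varepsilon>\eta$, all labels with $2\eta_0\le\xi\le\eta$ lie in $[0,y]$, where $\chi=1$. By (10) and (11),
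$$
X(t,y)\ge\frac1\kappa\int_{2\eta_0}^{\eta}\frac{\eta}{e\xi}\,d\xi\ge a_2.
$$
Together with (9), this shows that $X\ge a_1$ on $O$. Since $X$ increases in $y$, (7) gives $E[X]=0$ where $X<a_1$.

Finally $\xi(t_*,\varepsilon)=0$, so $X(t_*,\varepsilon)\ge a_2$. By (9), $X(t_1,\varepsilon)\ge a_1$. ∎

### 4.2. Holding

**Lemma 8.** Given $t_2>t_1$ and $\sigma_*<0$, there is $\varepsilon_0>0$ with the following property. Suppose that $0<m_1\le\varepsilon_0$ and that $\ell^1,\sigma^1\in H^1(0,m_1)$ satisfy
$$
|\sigma^1|\le B_1,\qquad \ell^1\ge\ell_*,\qquad \int_0^{m_1}e^{\ell^1}=a_1.
$$
Then (5), with $h=0$ and these data at $t_1$, has a solution on $[t_1,t_2]\times[0,m_1]$ such that
$$
X(t,m_1)>a,\qquad \ell\ge\ell_*-1,\qquad |\sigma(t_2)-\sigma_*|\le1.
$$

*Proof.* Let $A=\mathsf A(\ell_*-1)$. Let $\bar\sigma(t)$ be the affine function with mean value $A+1$ on $[t_1,t_2]$ and $\bar\sigma(t_2)=\sigma_*$. It is decreasing, so $\int_{t_1}^t(\bar\sigma-A-1)\ge0$ on this interval.

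Fix $\gamma\in(0,1)$ with $e^{-\gamma}a_1>a$. Put $C_0=B_1+|\bar\sigma(t_1)|$, and choose $\mu>0$ with
$$
2C_0/\mu\le\gamma,\qquad 2C_0e^{-\mu(t_2-t_1)}\le\tfrac12.
$$
Define
$$
g(y)=\frac1{m_1a_1}\int_y^{m_1}\!\!\int_0^{y'}e^{\ell^1(y'')}\,dy''\,dy',\qquad \beta=(1+g)\Big(\tfrac14+C_0e^{-\mu(t-t_1)}\Big).
$$
Then $0\le g\le1$, $g'(0)=0$ and $g''=-e^{\ell^1}/(m_1a_1)$. Take
$$
\sigma_\pm=\bar\sigma\pm\beta,\qquad \Sigma=\bar\sigma+\big(\sigma^1(m_1)-\bar\sigma(t_1)\big)e^{-\mu(t-t_1)}.
$$
The initial and boundary data lie between the barriers.

We have $\beta\le\frac12+2C_0e^{-\mu(t-t_1)}$. For $s\in\mathcal C$, integrating $\ell_t=s+P(\ell)$ from $\ell^1$ therefore gives
$$
-\gamma\le\ell-\ell^1\le C \tag{13}
$$
as long as $\ell\ge\ell_*-1$, and hence on all of $[t_1,t_2]$. Here and below, $C$ and $C'$ do not depend on $m_1,\ell^1,\sigma^1$. So the forward rule is well defined, and
$$
|\partial_t\sigma_\pm|+|N(\ell,\sigma_\pm)|\le C',\qquad -e^{-\ell}\beta_{yy}\ge\frac{e^{-C}}{4m_1a_1}.
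$$
Thus (8) holds when $m_1$ is small, and Lemma 5 applies. The conclusions follow from (13) and $\beta(t_2)\le1$. ∎

### 4.3. Injection

**Lemma 9.** There are $\tau\in(0,T/2)$ and $\sigma_*<0$ with the following property. Put $t_2=T-\tau$. Suppose that $0<m_1\le\delta/2$ and that $\ell^2,\sigma^2\in H^1(0,m_1)$ satisfy
$$
\ell^2\ge\ell_*-1,\qquad |\sigma^2-\sigma_*|\le1,\qquad \int_0^{m_1}e^{\ell^2}>a.
$$
Then there are $m_2\in(0,m_1)$ and a solution of (5) on $[t_2,T]\times[0,M]$, with $h=0$, such that:

- $(\ell,\sigma)(t_2)=(\ell^2,\sigma^2)$ on $[0,m_2]$, and $X(t_2,m_2)>a$;
- $X(t,M)>a$ for all $t$;
- $X(T,y)=\Psi(y)$ and $X_y(t,y)\ge\vartheta\Psi'(y)$ for $y\in[\delta,M]$.

*Proof.* **Step 1: constants.** Put $\nu=\frac12\min(e^{\ell_*-1},\min\Psi')$, and choose $k>1$ with
$$
k\Psi(\delta/2)>a+1+\nu M. \tag{14}
$$
Set
$$
\underline\ell=\log\frac{\nu}{2k}-1,\qquad A=\mathsf A(\underline\ell),\qquad C_1=(1+A)e^{3k}.
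$$
Fix a cutoff $\chi$ equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,M]$. Choose $\tau\in(0,T/2)$ so small that $C_1\tau<1$, $e^{-C_1\tau}\ge\vartheta$, $e^{-C_1\tau}\Psi(M)>a$, and
$$
e^{-C_1\tau}\frac\nu k-\|\chi'\|_\infty\Psi(M)\big(e^{C_1\tau}-1\big)\ge\frac\nu{2k}. \tag{15}
$$
Define
$$
\lambda(t)=1+(k-1)\frac{T-t}\tau,\qquad \bar\sigma=\frac{\lambda'}\lambda,\qquad \sigma_*=\bar\sigma(t_2)<0.
$$
Then $\bar\sigma'=-\bar\sigma^2$ and $|\bar\sigma|\le k/\tau$. None of these choices depends on $m_1,\ell^2,\sigma^2$.

**Step 2: extension of the data.** Choose $m_2<m_1$ with $a<\int_0^{m_2}e^{\ell^2}<a+1$. There is $R\in H^2(0,M)$ with
$$
R(0)=0,\qquad R'\ge\nu,\qquad R'=e^{\ell^2}\text{ on }[0,m_2],\qquad R=k\Psi\text{ on }[\delta/2,M].
$$
To construct $R'$ on $(m_2,\delta/2)$, join $e^{\ell^2}$ and $k\Psi'$ to the constant $\nu$ by cutoffs on two short intervals. By (14), the resulting integral over $[0,\delta/2]$ is less than $k\Psi(\delta/2)$. Add a nonnegative smooth bump in $(m_2,\delta/2)$ to obtain equality.

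Let $\sigma^{\rm in}=\sigma_*+\chi_1(\sigma^2-\sigma_*)$, where the cutoff $\chi_1$ equals $1$ on $[0,m_2]$ and is supported in $[0,m_1)$. Let $\Sigma=\bar\sigma$.

**Step 3: barriers.** Put
$$
r(t)=(1+A)e^{3k(t-t_2)/\tau},\qquad \sigma_\pm=\bar\sigma\pm(r-A).
$$
Then $r\le C_1\le k/\tau$, and the data lie between the barriers. For $\ell\ge\underline\ell$ we can write $N(\ell,\sigma_\pm)=-(\bar\sigma+e_1)(\bar\sigma+e_2)$ with $|e_1|,|e_2|\le r$. Hence
$$
|N(\ell,\sigma_\pm)-\bar\sigma'|\le(2k/\tau+r)\,r\le 3kr/\tau=r'.
$$
This proves (8) whenever $\ell\ge\underline\ell$.

Let $s\in\mathcal C$ and fix $y$. A solution of $\ell_t=s+P(\ell)$ satisfies $|\partial_t(\ell-\log\lambda)|\le C_1$ as long as $\ell\ge\underline\ell$. Suppose that $e^{\ell(t')}/\lambda(t')\ge\nu/(2k)$ at some time $t'$. Since $\lambda\ge1$ and $C_1\tau<1$, the solution then exists on all of $[t_2,T]$, stays above $\underline\ell$, and satisfies
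$$
e^{-C_1\tau}\le\frac{e^{\ell(t)}/\lambda(t)}{e^{\ell(t')}/\lambda(t')}\le e^{C_1\tau}. \tag{16}
$$

**Step 4: a rule that enforces the target.** Given $s\in\mathcal C$, first solve the ODE forward from $\tilde\ell(t_2)=\log R'$. Put $\tilde X(y)=\int_0^ye^{\tilde\ell(T,y')}dy'$. By (16),
$$
e^{-C_1\tau}R'/k\le\tilde X'\le e^{C_1\tau}R'/k.
$$
Integrating gives $|\tilde X-\Psi|\le(e^{C_1\tau}-1)\Psi(M)$ on $[\delta/2,M]$.

Now correct the final position by setting
$$
F=(1-\chi)\tilde X+\chi\Psi.
$$
By (15),
$$
F'=(1-\chi)\tilde X'+\chi\Psi'+\chi'(\Psi-\tilde X)\ge\frac\nu{2k}.
$$
Define $\mathcal L(s)=\ell$ by solving the same ODE *backward* from $\ell(T)=\log F'$.

By (16), $\ell$ exists on $[t_2,T]$, exceeds $\underline\ell$, and is bounded uniformly in $s$. Each operation in the definition is continuous in the uniform norm and preserves $H^1$ regularity in $y$. So $\mathcal L$ is a rule. In the smooth case, each operation also preserves local Hölder regularity of every order for $0<y<M$.

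Apply Lemma 5 with this rule. On $[0,\delta/2]$ we have $F=\tilde X$, so $\ell=\tilde\ell$ there by ODE uniqueness. Thus the required initial data hold on $[0,m_2]$.

At the final time, $X(T,\cdot)=F$, which equals $\Psi$ on $[\delta,M]$. Finally, (16) gives $X_y\ge e^{-C_1\tau}F'$, and the two remaining inequalities follow from the choice of $\tau$. ∎

### 4.4. Proof of Proposition 6

Choose the constants in the following order.

1. Take $t_1,B_1,\ell_*$ from Lemma 7.
2. Take $\tau,\sigma_*$ from Lemma 9, and put $t_2=T-\tau$. Then $t_1<T/2<t_2$.
3. Take $\varepsilon_0$ from Lemma 8, and put $\varepsilon=\min(\varepsilon_0,\delta/2)$.

Apply Lemmas 7, 8 and 9 in succession. The final values of each solution on $[0,m_1]$ are the data for the next.

On each of the three rectangles, $X>a$ at the right edge. So $X(t,m(t))=a$ defines a continuous function $m$ on each time interval.

For $j=1,2$, the values of $(\ell,\sigma)$ at $t_j$ agree on $[0,m_j]$, and $X(t_j,m_j)>a$. Hence $m$ is continuous on $[0,T]$. Both $X$ and $X_t$ match at the junctions near $D$, so the three pieces form a motion near $D$.

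Properties 1–3 now follow from the lemmas. On $[t_1,t_2]$, property 3 is vacuous because $m(t)<m_1<\delta$.

In the smooth case, each piece is smooth near $D\cap\{y>0\}$ by Section 3. At a junction, both pieces solve (5) with $h=0$ and have the same values. Their derivatives of all orders therefore agree there. ∎

## 5. Proofs of the theorems

**Lemma 10 (filling the control region).** Let $m^-<m^+$ be continuous on $[0,T]$. Let $X^\pm$ be motions defined near the graphs of $m^\pm$, with
$$
X^-(t,m^-(t))=a<b=X^+(t,m^+(t)).
$$
Let $X_0,U_0,\Psi$ be $H^2$ functions with $X_0',\Psi'>0$. Suppose that $(X^\pm,X^\pm_t)(0)=(X_0,U_0)$ near $m^\pm(0)$, and that $X^\pm(T)=\Psi$ near $m^\pm(T)$.

Then there is a motion $X$ near $\Gamma=\{m^-(t)\le y\le m^+(t)\}$ that agrees with $X^\pm$ near the two graphs and satisfies $(X,X_t)(0)=(X_0,U_0)$ and $X(T)=\Psi$. It is smooth if all the given functions are smooth.

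*Proof.* Fix $s\in[0,T]$. Since $a<b$, there is an $H^2$ function $Z_s$ near $[m^-(s),m^+(s)]$, with $Z_s'>0$, that agrees with $X^\pm(s,\cdot)$ near $m^\pm(s)$. We take $Z_0=X_0$ and $Z_T=\Psi$, and we take $Z_s$ smooth in the smooth case.

Choose cutoffs $\chi_\pm(y)$ equal to $1$ near $m^\pm(s)$, with disjoint supports inside the two intervals of agreement. Put
$$
X^s=\chi_-X^-+\chi_+X^++(1-\chi_--\chi_+)(Z_s+tV_s),
$$
where $V_0=U_0$ and $V_s=0$ for $s>0$.

Then $X^s(s,\cdot)=Z_s$. By continuity, there is a relatively open time interval $I_s\ni s$ on which $X^s$ is a motion near $\Gamma$ that agrees with $X^\pm$ near the graphs. Shrink these intervals so that only $I_0$ contains $0$ and only $I_T$ contains $T$.

Take a smooth partition of unity $\pi_j(t)$ subordinate to a finite subcover $(I_{s_j})$. Then $X=\sum_j\pi_jX^{s_j}$ has all the required properties. In particular, $X_y>0$, because the weights depend only on $t$. ∎

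### Proof of Theorem 1

Choose $a<b$ with $[a,b]\subset\omega$, and let $c=(a+b)/2$. Take $\delta$ small and $\vartheta$ close to $1$ so that $K\subset X_0([\delta,M-\delta])$ and, for both $Y=X_0$ and $Y=\Psi$,
$$
Y(\delta)<\min\Big(a,\ c-\frac a\vartheta\Big),\qquad L-Y(M-\delta)<\min\Big(L-b,\ L-c-\frac{L-b}\vartheta\Big).
$$

Proposition 6 gives a motion $X^-$ on $0\le y\le m^-(t)$ that fills $[0,a]$. The equation $E[X]=0$ is invariant under the reflection $X\mapsto L-X(t,M-y)$. So the same proposition gives a motion $X^+$ on $m^+(t)\le y\le M$ that fills $[b,L]$.

We check that these two motions use disjoint sets of labels. Fix $t$, and let $Y=X_0$ if $t\le T/2$ and $Y=\Psi$ otherwise. If $m^-(t)>\delta$, property 3 gives
$$
a\ge\vartheta\big(Y(m^-(t))-Y(\delta)\big).
$$
Thus $Y(m^-(t))<c$, and this also holds if $m^-(t)\le\delta$. By symmetry, $Y(m^+(t))>c$. Hence $m^-(t)<m^+(t)$.

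Lemma 10 now produces a motion $X$ on $[0,T]\times[0,M]$ with the required initial and boundary values. It satisfies $X(T)=\Psi$ on $[\delta,M-\delta]$, and $E[X]=0$ wherever $X\notin[a,b]$.

Formula (4) gives a strong solution with $f$ supported in $[0,T]\times[a,b]$ and $\varphi(T,\cdot)=\psi$ on $K$. Uniqueness was proved in Section 2. In the smooth case, $f$ is smooth near $[0,T]\times[a,b]$ and vanishes outside this set, so $f\in C^\infty$. ∎

### Proof of Theorem 2

Lift the problem to $\mathbb R$. Then $X_0(0)=0$, the function $U_0$ is $M$-periodic, and both $X_0$ and $\Psi$ increase by $L$ over each period. We apply Proposition 6 with an artificial wall far from the region of interest.

Choose $d\in(0,L)$ such that $\omega$ contains a closed arc of length $d$. Choose $\delta\in(0,M)$ and $\vartheta\in(0,1)$ with
$$
\vartheta^2\big(L-\delta\max(\|X_0'\|_\infty,\|\Psi'\|_\infty)\big)>L-d. \tag{17}
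$$
Take a cutoff $\zeta$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. For $y\ge0$, put
$$
\hat\Psi=\Psi-\Psi(0)\zeta(y/n),\qquad \hat U_0=U_0-U_0(0)\zeta(y/n),
$$
where $n>\delta$ is so large that $\hat\Psi'\ge\vartheta\Psi'$.

Choose $[a,b]$ in the lift of $\omega$ with $b-a=d$ and $b-L>\max(X_0(n),\Psi(n))$. Apply Proposition 6 to $(X_0,\hat U_0,\hat\Psi)$ on $[0,\hat M]$, with $\hat M$ sufficiently large. Call the result $X^-$ and $m^-$.

Define the continuous function $j(t)\in(0,m^-(t))$ by $X^-(t,j(t))=b-L$. We have $j(0),j(T)>n$. So near $[j(t),m^-(t)]$, for $t=0$ and $t=T$, the data are the unmodified ones.

We claim that $m^-(t)<j(t)+M$. Otherwise $[j+\delta,j+M]\subset[\delta,m^-]$, and property 3 gives, with $Y=X_0$ or $Y=\Psi$,
$$
L-d=X^-(t,m^-)-X^-(t,j)\ge\vartheta^2\big(Y(j+M)-Y(j+\delta)\big).
$$
This contradicts (17).

Apply Lemma 10 with $m^+=j+M$ and $X^+(t,y)=X^-(t,y-M)+L$. We obtain a motion on $j(t)\le y\le j(t)+M$. Near its right edge it agrees with the translate of its left edge. It therefore extends to a motion with $X(t,y+M)=X(t,y)+L$.

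This motion has the required initial data, satisfies $X(T)=\Psi$ everywhere, and has $E[X]=0$ wherever $X\notin[a,b]+L\mathbb Z$. We conclude by (4), as before. ∎

## 6. The walls cannot be included

**Proposition 11.** Consider a strong solution on $(0,L)$ with $(\rho_0,u_0)=(1,0)$ and $f=0$ on $(0,T)\times(0,a)$ for some $a>0$. If $\varphi(T,\cdot)$ is $C^2$ near $0$, then $\varphi_{xx}(T,0)=0$.

In particular, if $0\notin\overline\omega$, no smooth diffeomorphism $\psi$ with $\psi''(0)\ne0$ is reachable on all of $[0,L]$ from this state, in any time.

*Proof.* Here $X=\varphi$. For small $y$ we have $X(t,y)<a$ for all $t\in[0,T]$, so $E[X]=0$ there. With $\ell=\log X_y$, this equation reads $\ell_{yt}=X_{tt}+P'(\ell)\ell_y$. Hence, for a.e. small $y$,
$$
\ell_y(t,y)=X_t(t,y)+\int_0^tP'(\ell)\,\ell_y\,ds.
$$
We have $X_t\in C([0,T];H^1)$ and $X_t(t,0)=0$. Gronwall's lemma therefore gives
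$$
|\ell_y(T,y)|\le C\sup_t|X_t(t,y)|\le C'\sqrt y.
$$
Since $\ell_y=X_{yy}/X_y$, letting $y\to0$ proves the claim. ∎
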